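\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Mean curvature vector of constant length]
{Complete space-like self-expanders with mean curvature vector of constant length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complete $n$-dimensional space-like self-expanders in $\mathbb R^{n,p}$ whose mean curvature vector has constant length, for all $n$ and $p$. They are exactly the products of a complete maximal submanifold of a pseudo-hyperbolic space with a Euclidean space. No curvature bound, properness or volume growth is assumed. The same method shows that a complete self-shrinker in $\mathbb R^{n+p}$ with mean curvature vector of constant length splits if and only if an open piece of its set of points closest to the origin is totally geodesic. Li, Wei and Xing have classified these self-shrinkers in dimension two.
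\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\mathbb R^{n,p}$ denote $\mathbb R^{n+p}$ with an inner product $\langle\ ,\ \rangle$ having $n$ positive and $p$ negative directions. An immersion $X:M^n\to\mathbb R^{n,p}$ is space-like if its induced metric is Riemannian. All manifolds below are connected and without boundary, except for the set $N$ and its open subsets, which are not assumed connected. Completeness refers to the induced metric. A family of such immersions moves by mean curvature if
\begin{equation*}
\frac{\partial X}{\partial t}=H,
\end{equation*}
where $H=\Delta X$ is the mean curvature vector. A space-like immersion is a \emph{self-expander} if
\begin{equation}\label{expander}
H=X^\perp ,
\end{equation}
where $X^\perp$ is the normal part of the position vector. In this case $\sqrt{2t}\,X$ solves the flow up to reparametrization. Self-expanders describe the long-time behavior of space-like flows that are asymptotic to cones (see Ecker \cite{E} and Lambert and Lotay \cite{LL}). Their Euclidean counterparts are the \emph{self-shrinkers} $X:M^n\to\mathbb R^{n+p}$, which satisfy
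\begin{equation}\label{shrinker}
H=-X^\perp
\end{equation}
and model singularities of the flow (Huisken \cite{H}). In both settings the normal bundle is definite, and we write $|H|^2=|\langle H,H\rangle|$.

\vskip1mm
\noindent
We consider the problem of classifying the complete solutions for which $|H|$ is constant. For hypersurfaces this condition says that $H$ is parallel. In higher codimension it is a single scalar condition, and it leaves the direction of $H$ free to turn in the normal bundle. There are many examples. Put
$$
\mathbb H^{k,p-1}(\sqrt k)=\{z\in\mathbb R^{k,p}:\langle z,z\rangle=-k\}.
$$
A space-like submanifold of this pseudo-hyperbolic space is called maximal if its mean curvature vector in it vanishes.

\begin{proposition}\label{examples}
Let $1\le k\le n$ and let $X_0:M_0^k\to\mathbb H^{k,p-1}(\sqrt k)$ be a complete maximal immersion. Then $M_0\times\mathbb R^{n-k}\to\mathbb R^{k,p}\times\mathbb R^{n-k}$ is a complete space-like self-expander with $|H|^2=k$.
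\end{proposition}

\noindent
Indeed, maximality means $\Delta X_0=X_0$, and $X_0$ is the normal part of the position vector of the product. For $k,p\ge2$, the solution of the asymptotic Plateau problem by Labourie, Toulisse and Wolf \cite{LTW} and Seppi, Smith and Toulisse \cite{SST} provides an infinite-dimensional family of such $M_0$. In the same way, a minimal submanifold $M_0^k$ of $S^{k+p-1}(\sqrt k)$ gives a self-shrinker $M_0\times\mathbb R^{n-k}$ with $|H|^2=k$.

\vskip1mm
\noindent
Smoczyk \cite{S} has classified self-shrinkers with parallel principal normal under global assumptions. Cao and Li \cite{CL} have shown that a complete self-shrinker with polynomial volume growth and $|H|^2\ge n$ is a minimal submanifold of the sphere. For space-like self-expanders, Li and Wei \cite{LW} have classified the complete surfaces in $\mathbb R^{2,1}$ whose second fundamental form has constant norm. Under the sole assumption that $|H|$ is constant, the results in higher codimension known to us concern surfaces in Euclidean space. Li and Xing \cite{LX} have treated translators and self-expanders in $\mathbb R^4$, and Li, Wei and Xing \cite{LWX} have obtained the following theorem, which they note holds in any codimension.

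\vskip1mm
\noindent
{\bf Theorem LWX}. {\it A complete self-shrinker $X:M^2\to\mathbb R^4$ with constant $|H|$ is a plane through the origin, a cylinder $S^1(1)\times\mathbb R$, or a minimal surface in $S^3(\sqrt2)$.}

\vskip1mm
\noindent
Their proof determines the Gauss curvature from the Bochner formula, a step that is special to surfaces. Our main result solves the problem for space-like self-expanders in every dimension and codimension.

\begin{theorem}\label{main}
Let $X:M^n\to\mathbb R^{n,p}$ be a complete space-like self-expander. If $|H|^2$ is a constant $k$, then $k$ is an integer and, up to a linear isometry of $\mathbb R^{n,p}$, the immersion is one of the following:
\begin{enumerate}
\item $k=0$: a space-like $n$-plane through the origin,
\item $1\le k\le n-1$: a product $M_0^k\times\mathbb R^{n-k}$, where $M_0$ is a complete maximal submanifold of $\mathbb H^{k,p-1}(\sqrt k)$,
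\item $k=n$: a complete maximal submanifold of $\mathbb H^{n,p-1}(\sqrt n)$.
\end{enumerate}
In particular, $H$ is parallel in the normal bundle.
\end{theorem}

\noindent
For self-shrinkers, one identity in the proof has the opposite sign, and we obtain a criterion. We say that a self-shrinker \emph{splits} if it is an $n$-plane through the origin or a product $M_0^k\times\mathbb R^{n-k}$, $1\le k\le n$, with $M_0$ minimal in $S^{k+p-1}(\sqrt k)$.

\begin{theorem}\label{second}
Let $X:M^n\to\mathbb R^{n+p}$ be a complete self-shrinker such that $|H|^2$ is a constant $k$. Then $k\in\{0,1,\dots,n\}$, and the set $N$ on which $|X|$ attains its minimum is a nonempty $k$-dimensional minimal submanifold of $M$. Moreover, the following are equivalent:
\begin{enumerate}
\item $X$ splits,
\item some nonempty open subset of $N$ is totally geodesic in $M$,
\item along some nonempty open subset of $N$, $\operatorname{Ric}(\xi,\xi)\ge0$ for all $\xi\in TM$ orthogonal to $N$,
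\item $|X|^2$ is convex on a neighborhood in $M$ of some point of $N$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
A complete self-shrinker $X:M^n\to\mathbb R^{n+p}$ with constant $|H|^2<2$ is an $n$-plane or a covering of $S^1(1)\times\mathbb R^{n-1}$.
\end{corollary}

\noindent
We do not prove that the conditions of Theorem \ref{second} always hold when $2\le k\le n-1$. Thus our classification is complete for space-like self-expanders, but not for self-shrinkers.

\vskip1mm
\noindent
The problem is analogous to that of gradient Ricci solitons with constant scalar curvature, where Fern\'andez-L\'opez and Garc\'{\i}a-R\'{\i}o \cite{FG} have used the fact that the potential is an isoparametric function. Li, Li, Ou, Qu, Wu and Zhou \cite{LLOQWZ} have proved that such a shrinking soliton is rigid if the minimum set of the potential is totally geodesic, and Hor\'acio \cite{Ho} has verified this hypothesis for minimum sets of dimension two and three. Theorem \ref{second} is the counterpart of the result of \cite{LLOQWZ}, although we do not use that result. Our proof begins with the function $\langle X,X\rangle-\langle H,H\rangle$, as in \cite{LWX,LX}. The further steps are an identity along its zero set (Lemma \ref{identity}) and a comparison of two leading Taylor terms across that set (Lemma \ref{splitting}).

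\section{Proof of Theorem \ref{main}}

\noindent
We treat \eqref{expander} and \eqref{shrinker} together. Put $\varepsilon=1$ for a self-shrinker in $\mathbb R^{n+p}$ and $\varepsilon=-1$ for a space-like self-expander in $\mathbb R^{n,p}$. Then
$$
H+\varepsilon X^\perp=0,
$$
and $|\eta|^2=\varepsilon\langle\eta,\eta\rangle$ is a positive definite norm on the normal bundle. Let $D$, $\nabla$ and $\nabla^\perp$ be the ambient, induced and normal connections. The second fundamental form $A$ and the shape operators $A_\eta$ are given by
$$
D_uv=\nabla_uv+A(u,v),\qquad D_u\eta=-A_\eta u+\nabla^\perp_u\eta,
$$
so that $\langle A_\eta u,v\rangle=\langle A(u,v),\eta\rangle$. The Gauss equation reads
\begin{equation}\label{gauss}
\langle R(u,v)v,u\rangle=\langle A(u,u),A(v,v)\rangle-\varepsilon|A(u,v)|^2 .
\end{equation}
Differentiating the tangential part $V=X+\varepsilon H$ of $X$, we get
\begin{equation}\label{dV}
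\nabla_uV=u-\varepsilon A_Hu,\qquad \nabla^\perp_uH=\varepsilon A(u,V).
\end{equation}
The operator $\mathcal Lf=\Delta f-\varepsilon\langle V,\nabla f\rangle$ satisfies $\mathcal LX=-\varepsilon X$.

\vskip1mm
\noindent
Throughout this section, $M$ is complete and $|H|^2=k$ is constant. Set
$$
m=n-k,\qquad \rho=\frac12|V|^2=\frac12\big(\langle X,X\rangle-\varepsilon k\big),\qquad N=\{\rho=0\}.
$$
Then $\nabla\rho=V$, and \eqref{dV} gives
\begin{equation}\label{rho}
|\nabla\rho|^2=2\rho,\qquad \nabla^2\rho=I-\varepsilon A_H,\qquad \Delta\rho=m .
\end{equation}
The first lemma belongs to the theory of transnormal functions of Wang \cite{W} (see also \cite{LWX,LX}). We include a proof.

\begin{lemma}\label{focal}
The number $m$ is an integer with $0\le m\le n$. The set $N$ is a nonempty closed embedded submanifold of dimension $k$, and $r=\sqrt{2\rho}$ is the distance to $N$. Along $N$, $\nabla^2\rho$ is the orthogonal projection onto the normal bundle $\nu$ of $N$ in $M$. If $m=0$, then $N=M$.
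\end{lemma}

\begin{proof}
We have $|\nabla r|=1$ where $r>0$. By completeness, the integral curve of $-\nabla r$ starting at a point $x\notin N$ continues while $r>0$, and it converges to a point of $N$ after length $r(x)$. Hence $N\neq\emptyset$ and $d(\cdot,N)\le r$. The functions $\sqrt{2\rho+\delta}$, $\delta>0$, are $1$-Lipschitz. So is their limit $r$, and therefore $r=d(\cdot,N)$.

Let $o\in N$. Differentiating $|\nabla\rho|^2=2\rho$ twice at $o$ gives $(\nabla^2\rho)^2=\nabla^2\rho$. Thus $\nabla^2\rho(o)$ is an orthogonal projection, and its rank is $\Delta\rho=m$. By the Morse lemma with parameters, there are coordinates $(x,y)\in\mathbb R^{k}\times\mathbb R^m$ centered at $o$ in which
$$
\rho=\frac12|y|^2+\sigma(x),
$$
where $\sigma\ge0$ and $\sigma$, $\partial\sigma$, $\partial^2\sigma$ vanish at $0$. At the points $(x,0)$, \eqref{rho} gives $2\sigma\le C|\partial\sigma|^2$ for a constant $C$. Fix $0<\delta<1/C$ and a small $s>0$ such that the operator norm of $\partial^2\sigma$ is at most $\delta$ for $|x|\le2s$. If $|x|\le s$, the vector $h=-\partial\sigma(x)/\delta$ has length at most $s$, and Taylor's formula yields
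$$
0\le\sigma(x+h)\le\sigma(x)-\frac{|\partial\sigma(x)|^2}{2\delta}.
$$
Hence $\sigma\le C\delta\sigma$, so $\sigma=0$ near $0$. Thus $N=\{y=0\}$ near $o$, and $T_oN$ is the kernel of $\nabla^2\rho(o)$. If $m=0$, then $N$ is open and closed, so $N=M$.
\end{proof}

\noindent
Suppose now that $m\ge1$. At a point of $N$, let $\{e_i\}$ be an orthonormal basis of $TN$ and $\{e_a\}$ an orthonormal basis of $\nu$. For $\xi\in\nu$, let $b_\xi$ be the shape operator of $N$ in $M$, and put $|b|^2=\sum_a|b_{e_a}|^2$. Lemma \ref{focal} and \eqref{rho} show that
\begin{equation}\label{AH}
\langle A(\xi,\xi),H\rangle=0\qquad\text{for }\xi\in\nu .
\end{equation}

\begin{lemma}\label{identity}
The submanifold $N$ is minimal in $M$, and at each of its points
\begin{equation}\label{key}
3|b|^2=\varepsilon\Big(2\Big|\sum_aA(e_a,e_a)\Big|^2+3\sum_{a,i}|A(e_a,e_i)|^2+\sum_{a,c}|A(e_a,e_c)|^2\Big).
\end{equation}
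\end{lemma}

\begin{proof}
We expand the volume element of the tubes about $N$ (cf. Gray \cite{G}). Let $\xi$ be one of the vectors $e_a$, let $\gamma(t)=\exp(t\xi)$, and write $R_\xi=R(\cdot,\xi)\xi$. For small $t>0$, the tangent space of $\{r=t\}$ at $\gamma(t)$ is spanned by the Jacobi fields $J_i$ and $J_c$, $e_c\ne\xi$, with
$$
J_i(0)=e_i,\quad J_i'(0)=-b_\xi e_i,\qquad J_c(0)=0,\quad J_c'(0)=e_c .
$$
In a parallel frame along $\gamma$,
$$
J_i=e_i-t\,b_\xi e_i-\frac{t^2}2R_\xi e_i+O(t^3),\qquad
\frac{J_c}t=e_c-\frac{t^2}6R_\xi e_c+O(t^3).
$$
Therefore the determinant $\Theta(t)$ of the vectors $J_i$, $J_c/t$ satisfies
\begin{align*}
\log\Theta=&-t\operatorname{tr}b_\xi\\
&-\frac{t^2}6\Big(3|b_\xi|^2+3\sum_i\langle R_\xi e_i,e_i\rangle+\sum_c\langle R_\xi e_c,e_c\rangle\Big)+O(t^3).
\end{align*}
Along $\gamma$ we have $\Delta r=(m-1)/t+(\log\Theta)'$. On the other hand, \eqref{rho} gives $\Delta r=(m-1)/r$. So $\Theta$ is constant, and the coefficients of $t$ and $t^2$ vanish. In particular $\operatorname{tr}b_\xi=0$.

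Put $\eta=\sum_aA(e_a,e_a)$, so that $\sum_iA(e_i,e_i)=H-\eta$. By \eqref{gauss} and \eqref{AH},
\begin{align*}
\sum_i\langle R_\xi e_i,e_i\rangle&=-\langle A(\xi,\xi),\eta\rangle-\varepsilon\sum_i|A(\xi,e_i)|^2,\\
\sum_c\langle R_\xi e_c,e_c\rangle&=\langle A(\xi,\xi),\eta\rangle-\varepsilon\sum_c|A(\xi,e_c)|^2 .
\end{align*}
In the second line we have included $e_c=\xi$, which contributes zero to both sides. Hence
$$
3|b_\xi|^2=2\langle A(\xi,\xi),\eta\rangle+3\varepsilon\sum_i|A(\xi,e_i)|^2+\varepsilon\sum_c|A(\xi,e_c)|^2 .
$$
Summing over $\xi=e_a$ and using $\langle\eta,\eta\rangle=\varepsilon|\eta|^2$, we obtain \eqref{key}.
\end{proof}

\noindent
We will use the unique continuation theorem of Aronszajn \cite{A} in the following form. Let $Z$ be a smooth section of a vector bundle with connection over a connected Riemannian manifold, and suppose that $|\Delta Z|\le C(|Z|+|\nabla Z|)$ holds locally. If $Z$ vanishes to infinite order at one point, then $Z\equiv0$.

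\begin{lemma}\label{splitting}
Let $m\ge1$. Suppose that $b=0$ and $A(\xi,\cdot)=0$ for all $\xi\in\nu$ along a nonempty open subset $U$ of $N$. Then there is a positive definite $m$-dimensional linear subspace $E$ of the ambient space which is tangent to $M$ at every point.
\end{lemma}

\begin{proof}
We may assume that $U$ is connected. If $\xi$ is a local section of $\nu$ over $U$ and $u\in TU$, the hypotheses show that $D_u\xi\in\nu$. Thus $\nu$ is a fixed subspace $E$ of the ambient space along $U$. Choose an orthonormal basis $E_1,\dots,E_m$ of $E$, and define on $M$
$$
y_a=\langle X,E_a\rangle,\qquad Z_a=E_a^\perp,\qquad W=\sum_ay_aZ_a,\qquad \psi=\rho-\frac12|y|^2,
$$
where $|y|^2=\sum_ay_a^2$. We have to prove that $Z_a\equiv0$.

\vskip1mm
\noindent
\emph{Step 1. Identities on $M$.} Since $E_a=\nabla y_a+Z_a$ is constant,
\begin{equation}\label{dy}
\begin{gathered}
\nabla^2y_a=A_{Z_a},\qquad \nabla^\perp_uZ_a=-A(u,\nabla y_a),\\
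\langle\nabla y_a,\nabla y_c\rangle=\delta_{ac}-\langle Z_a,Z_c\rangle .
\end{gathered}
\end{equation}
Let $\{v_s\}$ be an orthonormal basis of $TM$. By \eqref{dy}, the Codazzi equation and \eqref{dV},
\begin{equation}\label{jacobi}
\begin{aligned}
\Delta^\perp Z_a&=-\nabla^\perp_{\nabla y_a}H-\sum_sA(v_s,A_{Z_a}v_s)\\
&=\varepsilon\nabla^\perp_VZ_a-\sum_sA(v_s,A_{Z_a}v_s).
\end{aligned}
\end{equation}
From $\mathcal Ly_a=-\varepsilon y_a$, \eqref{dy} and \eqref{rho}, we have
$$
\frac12\mathcal L|y|^2=m-\varepsilon\sum_a|Z_a|^2-\varepsilon|y|^2,\qquad \mathcal L\rho=m-2\varepsilon\rho .
$$
Subtracting, we find
\begin{equation}\label{I}
\mathcal L\psi+2\varepsilon\psi=\varepsilon\sum_a|Z_a|^2 .
\end{equation}
The field $Y=\sum_ay_a\nabla y_a$ satisfies $\nabla\rho=Y+\nabla\psi$ and $|Y|^2=|y|^2-\varepsilon|W|^2$. Therefore $|\nabla\rho|^2=2\rho$ becomes
\begin{equation}\label{II}
2\langle Y,\nabla\psi\rangle-2\psi+|\nabla\psi|^2=\varepsilon|W|^2 .
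\end{equation}

\vskip1mm
\noindent
\emph{Step 2. Orders of vanishing along $U$.} On $U$, the vector $X$ is normal to $M$ and $E_a$ is tangent to $M$. So $y_a=0$, $Z_a=0$ and $\nabla y_a=E_a$ there. After shrinking $U$, we can complete $y_1,\dots,y_m$ to coordinates $(x,y)$ on a neighborhood of $U$ in $M$, with $U=\{y=0\}$. We also fix an orthonormal frame of the normal bundle of $M$ there, and regard normal fields as $\mathbb R^p$-valued functions.

Write $f=O(|y|^l)$ if all derivatives of $f$ of order less than $l$ vanish on $U$. Differentiation in $x$ preserves this condition. Put $\partial_a=\partial/\partial y_a$ and $\Delta_y=\sum_a\partial_a^2$. By \eqref{dy}, the block $g^{ac}$ of the inverse metric equals $\delta_{ac}$ on $U$. Also $V=0$ on $U$. Consequently, if $f=O(|y|^l)$ and $l\ge2$, then
\begin{equation}\label{orders}
\begin{gathered}
\langle\nabla y_a,\nabla f\rangle=\partial_af+O(|y|^l),\qquad \langle V,\nabla f\rangle=O(|y|^l),\\
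\Delta f=\Delta_yf+O(|y|^{l-1}).
\end{gathered}
\end{equation}
The same formulas hold for normal fields, with $\nabla^\perp$ and $\Delta^\perp$ on the left, because the connection coefficients only affect the error terms.

By \eqref{dy} and the hypothesis on $A$, we have $\nabla^\perp Z_a=0$ on $U$. Hence $Z_a=O(|y|^2)$. By Lemma \ref{focal}, $\nabla^2\rho=\sum_ady_a\otimes dy_a$ on $U$. Hence $\psi=O(|y|^3)$.

Suppose that some $Z_a$ is not identically zero on $M$. By \eqref{jacobi} and unique continuation, there is a largest integer $j$ such that $Z_a=O(|y|^j)$ for all $a$, and $j\ge2$. Write
$$
Z_a=z_a(x,y)+O(|y|^{j+1}),
$$
where the $z_a$ are homogeneous polynomials of degree $j$ in $y$, not all identically zero.

\vskip1mm
\noindent
\emph{Step 3. The leading terms.} By \eqref{dy}, $\nabla^\perp_{\nabla y_c}Z_a$ is symmetric in $a$ and $c$. Its terms of degree $j-1$, and the terms of degree $j-2$ in \eqref{jacobi}, give
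$$
\partial_cz_a=\partial_az_c,\qquad \Delta_yz_a=0 .
$$
Put $w=\sum_ay_az_a$, so that $W=w+O(|y|^{j+2})$. By Euler's formula,
$$
\partial_aw=z_a+\sum_cy_c\partial_cz_a=(j+1)z_a .
$$
It follows that $\Delta_yw$ is independent of $y$. Since it is homogeneous of degree $j-1\ge1$, it is zero. Therefore
\begin{equation}\label{lapw}
\Delta_y|w|^2=2(j+1)^2\sum_a|z_a|^2 .
\end{equation}

Assume that $\psi=O(|y|^l)$ with $3\le l\le2j+2$, and let $\psi_l$ be its part of degree $l$ in $y$. By \eqref{orders} and $2l-2\ge l+1$, the left side of \eqref{II} is
$$
2(l-1)\psi_l+O(|y|^{l+1}),
$$
while the right side is $\varepsilon|w|^2+O(|y|^{2j+3})$. Thus $\psi_l=0$ if $l<2j+2$. Starting from $l=3$, we conclude by induction that
$$
\psi=\frac{\varepsilon|w|^2}{2(2j+1)}+O(|y|^{2j+3}).
$$
We insert this into \eqref{I} and compare the terms of degree $2j$. By \eqref{orders} and \eqref{lapw},
$$
\frac{(j+1)^2}{2j+1}\sum_a|z_a|^2=\sum_a|z_a|^2 ,
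$$
that is, $j^2\sum_a|z_a|^2=0$. This contradicts the choice of $j$. Hence $Z_a\equiv0$ for all $a$.
\end{proof}

\begin{lemma}\label{product}
Suppose that $m=0$, or that the conclusion of Lemma \ref{splitting} holds. Then $M$ is isometric to $M_0^k\times\mathbb R^m$ with $M_0$ complete, and
$$
X(x,y)=X_0(x)+\sum_ay_aE_a,
$$
where $X_0$ takes values in $E^\perp$ and $E=\{0\}$ if $m=0$. If $k=0$, then $X_0=0$. If $k\ge1$, then $X_0$ is an immersion with zero mean curvature into the quadric $\{z\in E^\perp:\langle z,z\rangle=\varepsilon k\}$.
\end{lemma}

\begin{proof}
By \eqref{dy}, the fields $\nabla y_a$ are orthonormal and parallel, and $dX(\nabla y_a)=E_a$. As $M$ is complete, their flows define an isometric action of $\mathbb R^m$ which translates $y$ and $X$. Hence $M=M_0\times\mathbb R^m$ with $M_0=\{y=0\}$ connected and complete, and $X$ has the stated form.

If $k=0$, then $M_0$ is a point and $X_0=X^\perp=-\varepsilon H=0$. If $k\ge1$, then $X_0:M_0\to E^\perp$ has the same mean curvature vector as $X$, satisfies $H+\varepsilon X_0^\perp=0$, and has $|H|^2=\dim M_0$. Lemma \ref{focal}, applied to $X_0$, shows that $X_0$ is everywhere normal to $M_0$. Thus $H=-\varepsilon X_0$ and $\langle X_0,X_0\rangle=\varepsilon k$. The mean curvature vector of $M_0$ in the quadric is $H+\varepsilon X_0=0$.
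\end{proof}

\noindent
\emph{Proof of Theorem \ref{main}}.
Here $\varepsilon=-1$. By Lemma \ref{focal}, $k\in\{0,1,\dots,n\}$. If $k=n$, Lemma \ref{product} gives (3). Let $k<n$. The left side of \eqref{key} is nonnegative and the right side is nonpositive, so every term vanishes. That is, $b=0$ and $A(\xi,\cdot)=0$ for all $\xi\in\nu$, along the nonempty set $N$. Lemmas \ref{splitting} and \ref{product} now apply. Since $E^\perp$ is isometric to $\mathbb R^{k,p}$, we obtain (1) or (2). In every case $H=X_0$, whose derivative is tangent to $M$. Hence $\nabla^\perp H=0$.
\hfill$\square$

\begin{remark}
The normal bundle has to be definite. Let $\ell\ne0$ be a null vector of $\mathbb R^{1,1}$, and define $X:\mathbb R^2\to\mathbb R^{2,1}\times\mathbb R^{1,1}$ by
$$
X(s,y)=\big(\sinh s,\ y,\ \cosh s,\ (1+y^2)\cos s\cdot\ell\big).
$$
The induced metric is $ds^2+dy^2$, we have $V=y\partial_y$, and $\Delta X+y\partial_yX=X$. So $X$ is a complete space-like solution of \eqref{expander}, and $\langle H,H\rangle=-1$. However, $\langle X,X\rangle$ is not constant, and no nonzero constant vector is everywhere tangent to $X$.
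\end{remark}

\begin{remark}
The two remaining choices of sign are trivial, by the argument used for surfaces in \cite{LX}. For a complete Euclidean self-expander or space-like self-shrinker with constant $|H|^2=k$, the function $\rho=\frac12|V|^2$ satisfies $|\nabla\rho|^2=2\rho$ and $\Delta\rho=n+k$. As in Lemma \ref{focal}, $\rho$ has a zero, at which its Hessian is a projection. Hence $k=0$. Then $H=X^\perp=0$, and the case $k=0$ of Theorems \ref{main} and \ref{second} shows that the immersion is a plane through the origin.
\end{remark}

\section{Proof of Theorem \ref{second}}

\noindent
\emph{Proof of Theorem \ref{second}}.
Here $\varepsilon=1$ and $|X|^2=k+2\rho$. Lemmas \ref{focal} and \ref{identity} give the assertions about $k$ and $N$. If $k=n$, then $N=M$ and $X$ splits by Lemma \ref{product}, so all four conditions hold. Assume that $k<n$.

If (1) holds, then $N=M_0\times\{0\}$ and $|X|^2=k+|y|^2$. This gives (2), (3) and (4).

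If (2) holds on an open set $U\subset N$, then \eqref{key} shows that $A(\xi,\cdot)=0$ for $\xi\in\nu$ along $U$. Lemmas \ref{splitting} and \ref{product} give (1).

For $\xi\in\nu$, \eqref{gauss} and \eqref{AH} yield
$$
\operatorname{Ric}(\xi,\xi)=-|A(\xi,\cdot)|^2 .
$$
So if (3) holds on $U$, the right side of \eqref{key} vanishes on $U$, and (2) follows.

Finally, assume (4), and let $x\ne x'$ be points of $N$ sufficiently near the given point. Along the short geodesic of $M$ from $x$ to $x'$, the function $\rho$ is convex, nonnegative and zero at both ends. This geodesic therefore lies in $N$, and its initial unit tangent vector $v\in T_xN$ satisfies $\langle b_\xi v,v\rangle=0$ for all $\xi\in\nu_x$. As $x'$ tends to $x$, these vectors approach any prescribed unit vector of $T_xN$. Hence $b=0$ near the given point, which is (2). For $k=0$, condition (2) holds trivially.
\hfill$\square$

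\vskip2mm
\noindent
\emph{Proof of Corollary \ref{cor}}.
By Theorem \ref{second}, $k=0$ or $k=1$. A minimal submanifold of dimension at most one is totally geodesic, so $X$ splits. If $k=1$, then $M_0$ is a complete geodesic of the unit sphere, and hence covers a great circle.
\hfill$\square$

\end{document}
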